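\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
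\newcommand{\cG}{\mathcal{G}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title{On the Andr\'e--Pink--Mordell--Lang--Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a product of modular curves or the moduli space of principally polarised abelian surfaces, and let $A$ be an abelian variety over $\Qbar$. We consider the points of $S\times A$ that lie over an isogeny class and are close, for the N\'eron--Tate height, to a subgroup of finite rank. We prove that a subvariety in which they are always dense is weakly special. This was conjectured by Baldi, who treated one modular curve and one elliptic curve. For $S=\cA_g$, with $g$ arbitrary, we prove the conjecture for Galois generic isogeny classes, and also under a condition on reduction at finite places.
\end{abstract}

\maketitle

\section{Introduction}
Buium and Poonen \cite{BP} showed that a modular parametrisation of an elliptic curve sends only finitely many CM points into a subgroup of finite rank, and they asked whether an isogeny class behaves in the same way. Baldi \cite{Baldi} answered this question, and he allowed the subgroup to be thickened by points of small height. Given an abelian variety $A/\Qbar$, with the N\'eron--Tate height $\hat h$ of a symmetric ample line bundle, and a subgroup $\Gamma\leq A(\Qbar)$ of finite rank, put
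\[
\Gamma_\epsilon=\{\gamma+a \ : \ \gamma\in\Gamma,\ a\in A(\Qbar),\ \hat h(a)\leq\epsilon\}.
\]

\begin{thm}[Baldi]\label{baldi}
Let $A$ be an elliptic curve and let $\Sigma_x$ be the isogeny class of a non-cuspidal point $x\in X_1(N)(\Qbar)$. An irreducible curve in $X_1(N)\times A$ that meets $\Sigma_x\times\Gamma_\epsilon$ in an infinite set for all $\epsilon>0$ is a fibre of one of the two projections.
\end{thm}

In \cite[Section 5]{Baldi} he proposed an extension to all dimensions. Let $S$ be the moduli space $\cA_g$ of principally polarised abelian varieties, or a product of open modular curves. For $x\in\cA_g(\Qbar)$, corresponding to an abelian variety $B_x$, the isogeny class $\Sigma_x$ consists of the points $s$ with $B_s$ isogenous to $B_x$. No condition is put on polarisations. In a product of modular curves, $\Sigma_x$ is the product of the isogeny classes of the coordinates. A subvariety of $S\times A$ is \emph{weakly special} if it is the product of a weakly special subvariety of $S$ and a translate of an abelian subvariety of $A$.

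\begin{conj}[Andr\'e--Pink--Mordell--Lang--Bogomolov]\label{conj}
Let $x\in S(\Qbar)$ and let $X\subset S\times A$ be an irreducible closed subvariety. If $X\cap(\Sigma_x\times\Gamma_\epsilon)$ is Zariski dense in $X$ for all $\epsilon>0$, then $X$ is weakly special.
\end{conj}

Our first result has no hypothesis on $x$, $A$, $\Gamma$ or $X$.

\begin{thm}\label{main1}
Conjecture \ref{conj} holds when $S$ is a product of any number of modular curves, and when $S=\cA_2$.
\end{thm}

To state the second, we call an abelian variety $B$ \emph{cuspidal} if its Hodge group $H$ is semisimple and has a cocharacter over $\Q$ that is $H(\C)$-conjugate to the homomorphism $U(1)\to H_\R$ giving the complex structure. Examples are the abelian varieties with Hodge group $\Sp_{2g}$ or $\Res_{F/\Q}\Sp_{2d}$ in its standard representation, and all products of elliptic curves without complex multiplication.

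\begin{thm}\label{main2}
Conjecture \ref{conj} holds for $S=\cA_g$, with $g$ arbitrary, in each of the following cases.
\begin{enumerate}
\item[(a)] $B_x$ is cuspidal and satisfies the Mumford--Tate conjecture.
\item[(b)] For each simple factor $A_i$ of $A$ there is a finite place of $\Qbar$ at which either $B_x$ has good supersingular reduction, or $B_x$ has good reduction and $A_i$ has bad reduction.
\end{enumerate}
\end{thm}

Reduction always means stable reduction. Case (a) contains all Galois generic points of $\cA_g$ and, by \cite{Ribet}, all Hodge generic points of Hilbert modular varieties. Case (b) applies to every $A$ as soon as $B_x$ has one supersingular place. We do not prove Conjecture \ref{conj} in full for $g\geq3$; see section \ref{remaining}.

\begin{cor}\label{cor}
Let $S$, $x$, $A$ be as in Theorem \ref{main1} or Theorem \ref{main2}, and let $X\subset S\times A$ be a closed subvariety with finite fibres over $S$. For some $\epsilon>0$, only finitely many points of $\Gamma_\epsilon$ correspond under $X$ to a point of $\Sigma_x$.
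\end{cor}

For instance, fix a morphism $\Psi:X_1(N)\to A$, an isogeny class $\Sigma_x$ and an integer $r$. Then the sums $\pm\Psi(s_1)\pm\dots\pm\Psi(s_r)$ with $s_i\in\Sigma_x$ are either torsion or of height bounded away from zero.

\begin{proof}[Strategy of the proof]
Take a generic sequence of points $(s_n,a_n)$ on $X$ as in the conjecture. For a curve, Buium and Poonen compare the limits of the Galois orbits of $s_n$ and of $a_n$ near a cusp. In higher dimension both projections of $X$ may have large fibres, so neither limit determines the other. We work with the joint limit instead.
\begin{itemize}
\item In case (a), the orbits of $s_n$ under a suitable subgroup of the Galois group equidistribute in weakly special subvarieties that are quotients of tube domains. The orbits of $a_n$ under the same subgroup equidistribute in cosets of an abelian subvariety $C$.
\item At depth $Y$ in a generic direction of the tube, one Fourier coefficient of an equation of $X$ dominates all the others. The corresponding points of $C$ are then exponentially close to a fixed divisor. The mass at depth $Y$ decays only polynomially, so the equation must vanish identically.
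\item In case (b), we show that $a_n$ has bounded degree, modulo the stabiliser of $X$. This uses equidistribution at a finite place and Sen's theorem on ramification groups. We conclude with the Andr\'e--Pink--Zannier theorem of Richard and Yafaev.\qedhere
\end{itemize}
\end{proof}

\subsection{Related work}
When $S$ is a point, Conjecture \ref{conj} is the theorem of Poonen \cite{Poonen} and Zhang \cite{Zhang2}. When $A=0$, it is due to Richard and Yafaev \cite{RY2}, after Pink \cite{Pink} had settled the Galois generic case. We use both theorems. With $\Gamma$ in place of $\Gamma_\epsilon$, there are results of Dill \cite{Dill} and of Pila and Tsimerman \cite{PT}, and the general statement is contained in the recent preprints \cite{RY3,Richard}. Baldi suggested in \cite{Baldi} that his argument should have an analogue for Galois generic points in higher dimension. We know of no proof in the literature of a statement about isogeny classes and $\Gamma_\epsilon$ with $\dim S>1$.

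The use of the cusp comes from \cite{BP}. Lemma \ref{relative} is a relative form of the main theorem of \cite{Zhang2}, and Proposition \ref{equi} follows the methods of Clozel--Ullmo \cite{CU} and Eskin--Oh \cite{EO}. The local argument of section \ref{finite} is of the kind introduced by Amoroso and Dvornicich \cite{AD} and developed by Baker and Silverman \cite{BS}. Supersingular places were used for such height bounds by Habegger \cite{Habegger}, and Sen's theorem by Conti and Terracini \cite{CT}.

\subsection{Organisation of paper}
Section \ref{prelim} describes the Galois action on an isogeny class and contains the equidistribution statements. The results above are proved in section \ref{results}, which also covers powers of quaternion Shimura curves. Section \ref{remaining} describes the cases left open.

\section{Notations}
\begin{itemize}
\item We fix $\Qbar\subset\C$ and write $G_K=\Gal(\Qbar/K)$. Compact groups carry their Haar probability measure. For an abelian variety $C$, that of $C(\C)$ is denoted by $\mu_C$.
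\item We write $\pi:\Hh_g\to\cA_g(\C)$ for the Siegel uniformisation. A complex structure $z$ on a real vector space defines an action $h_z$ of $U(1)$. Over $\C$ we view $h_z$ as a cocharacter with weights $\pm1$. The exponent $^+$ refers to the identity component of the group of real points.
\item A sequence in an irreducible variety is \emph{generic} if no proper closed subvariety contains infinitely many of its terms. Degrees of subvarieties refer to fixed projective embeddings.
\item $K$ is a sufficiently large number field. In particular $X$, $A$ and $B=B_x$ are defined over $K$, together with all endomorphisms and polarisations of $A$ and $B$. We replace $\Gamma$ by the division hull of $A(K)$, which we may assume contains it.
\item A sequence $(a_n)$ in $A(\Qbar)$ is \emph{small modulo $\Gamma$} if $a_n\in\Gamma_{\epsilon_n}$ with $\epsilon_n\to0$. Then $\hat h(\sigma a_n-\sigma'a_n)\leq4\epsilon_n$ for all $\sigma,\sigma'\in G_K$.
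\end{itemize}
The hypothesis of Conjecture \ref{conj} says that $X$ has a generic sequence $(s_n,a_n)$ with $s_n\in\Sigma_x$ and $(a_n)$ small modulo $\Gamma$. These properties survive if we pass to a subsequence, or replace each term by a conjugate over $K$.

\section{Preliminaries}\label{prelim}
\subsection{Isogeny classes and the Galois action}
Let $\Lambda_0=H_1(B(\C),\Z)$ and $V=\Lambda_0\otimes\Q$, and let $J$ be the complex structure on $V_\R$. Let $M$ be the Mumford--Tate group, $H$ its derived group, and $\cD=H(\R)^+\cdot J$ the associated Hermitian symmetric domain. No $\Q$-simple factor of $H$ is compact over $\R$. If $B$ is cuspidal, $H$ is its Hodge group. By Deligne's theorem on absolute Hodge classes, the action on torsion points gives a representation $\rho:G_K\to M(\widehat\Z)$.

Every point of $\Sigma_x$ has the form $[\Lambda,\psi,J]$, where $\psi$ is a polarisation of the Hodge structure $V$ and $\Lambda\subset V$ is a lattice that is self-dual for $\psi$. The form $\psi$ is $H$-invariant, so $[\Lambda,\psi,z]\in\cA_g(\C)$ is defined for every $z\in\cD$. Lengths and covolumes in $\Lambda$ refer to the Euclidean structure defined by $\psi$ and $J$. Writing $B_s$ as the quotient of $B$ by a finite subgroup, we see that
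\begin{equation}\label{action}
\sigma[\Lambda,\psi,J]=[\rho(\sigma)\Lambda,\psi,J]\qquad(\sigma\in G_K).
\end{equation}
In particular all points of $\Sigma_x$ are defined over the fixed field $L$ of $\rho^{-1}(\widehat\Z^\times)$. This field is Galois over $K$.

\begin{lem}\label{image}
Suppose that $B$ satisfies the Mumford--Tate conjecture. There are an arithmetic subgroup $\Delta\subset H(\Q)\cap H(\R)^+$ and a closed normal subgroup $N\subset G_K$, acting trivially on $K^{\mathrm{ab}}$, such that $\rho(N)$ is the closure $\overline\Delta$ of $\Delta$.
\end{lem}
\begin{proof}
By \cite{SerreInd} and \cite[Theorem A]{CM}, $\rho(G_K)$ contains a product $\prod_\ell U_\ell$, where $U_\ell$ is open in $M(\Z_\ell)$ and contains the commutator subgroup of $M(\Z_\ell)$ for almost all $\ell$. Let $\widetilde H$ be the simply connected cover of $H$. The closed commutator subgroup of $U_\ell$ is open in $H(\Q_\ell)$. For almost all $\ell$ it contains the image of $\widetilde H(\Z_\ell)$, because this group is topologically perfect.

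Let $U$ be the image in $H(\Af)$ of the compact open subgroup of $\widetilde H(\Af)$ that preserves $\Lambda_0\otimes\widehat\Z$ and acts trivially on it modulo $k$. For suitable $k\geq3$, we have just seen that $U\subset\rho(G_{K^{\mathrm{ab}}})$. The group $U$ is normalised by $M(\widehat\Z)$, and by strong approximation it is the closure of an arithmetic subgroup. Take $N=G_{K^{\mathrm{ab}}}\cap\rho^{-1}(U)$.
\end{proof}

\subsection{Equidistribution of small points}
The archimedean part of the next theorem is in \cite{SUZ,Zhang1}. The non-archimedean part follows from \cite{Zhang1}, the equidistribution theorem of \cite{Yuan} and the computation of the canonical measure in \cite{Gubler}.

\begin{thm}\label{small}
Let $C/K$ be an abelian variety and let $b_n\in C(\Qbar)$ satisfy $\hat h(b_n)\to0$. Suppose that no proper algebraic subgroup contains infinitely many terms. Then the $G_K$-orbits of the $b_n$ equidistribute in $C(\C)$ for $\mu_C$. At a finite place $v$, they equidistribute in the Berkovich space of $C$ for the Haar measure of the skeleton. The skeleton is a real torus whose dimension is the toric rank of $C$ at $v$.
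\end{thm}

We need a version for orbits under subgroups of infinite index.

\begin{lem}\label{relative}
Let $(a_n)$ be small modulo $\Gamma$, let $N\subset G_K$ be a closed normal subgroup, and let $\Omega_n\subset G_K$ be sets of measure at least $1/2$. After passing to a subsequence and replacing $a_n$ by $\sigma_na_n$ for suitable $\sigma_n\in\Omega_n$, there are an abelian subvariety $C\subset A$ and open subgroups $N_n\subset N$ of bounded index such that:
\begin{itemize}
\item $\tau a_n-a_n\in C$ for all $\tau\in N_n$;
\item the image of the Haar measure of $N_n$ under $\tau\mapsto\tau a_n-a_n$ tends to $\mu_C$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $C$ of least dimension such that the $N$-orbit of $a_n$ modulo $C$ has bounded size along a subsequence, and pass to this subsequence. Let $N_n$ be the stabiliser of $a_n+C$ in $N$.

Every proper algebraic subgroup of $C$ lies in one of the form $C'=C_0+C[k]$, with $C_0\subsetneq C$ an abelian subvariety. Such a $C'$ is defined over $K$. By minimality of $C$, the size of the $N_n$-orbit of $a_n$ modulo $C'$ tends to infinity. Hence the measure of the set of $(\tau,\tau')\in N_n^2$ with $\tau a_n-\tau'a_n\in C'$ tends to $0$.

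Let $\chi$ be a non-trivial character of $C(\C)$ and let $\eta>0$. By Theorem \ref{small}, we have $|\int_{G_K}\chi(\sigma b)\,d\sigma|\leq\eta$ for all $b\in C(\Qbar)$ of small enough height outside finitely many proper algebraic subgroups. Therefore
\[
\int_{G_K}\Big|\int_{N_n}\chi(\sigma(\tau a_n-a_n))\,d\tau\Big|^2d\sigma
=\int_{N_n^2}\int_{G_K}\chi(\sigma(\tau a_n-\tau'a_n))\,d\sigma\,d\tau\,d\tau'\longrightarrow0.
\]
Sum these expressions over all non-trivial $\chi$, with positive summable weights. We find $\sigma_n\in\Omega_n$ at which the inner integral on the left tends to $0$ for every such $\chi$. Now replace $a_n$ and $N_n$ by $\sigma_na_n$ and $\sigma_nN_n\sigma_n^{-1}$.
\end{proof}

We take $\Omega_n=G_K$ except in section \ref{surfaces}. The following lemma turns information on limit measures into information on subvarieties.

\begin{lem}\label{limit}
Let $Z$ be an irreducible quasi-projective complex variety and let $Z_n\subsetneq Z$ be closed subvarieties of bounded degree. If $\nu$ is a weak limit of positive measures supported on the $Z_n$, then the support of $\nu$ is not Zariski dense in $Z$.
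\end{lem}
\begin{proof}
There are forms $F_n$ of a fixed degree that vanish on $Z_n$ but not on $Z$. After scaling, a subsequence of their restrictions to $Z$ converges to a non-zero form $F$. A point where $F\neq0$ has a neighbourhood that misses $Z_n$ for all large $n$ in the subsequence, so it is not in the support of $\nu$.
\end{proof}

\subsection{Equidistribution of isogenous points}
\begin{defi}
Let $w\in\Hh_g$, and let $P$ and $H'$ be connected semisimple $\Q$-subgroups of $\Sp_{2g}$, where $P$ may be trivial. Suppose that $H'$ normalises $P$, that $h_w$ factors through $H'_\R$, and that $h_w$ is $H'(\C)$-conjugate to a cocharacter $\lambda$ defined over $\Q$. Then we call $W=\pi(P(\R)^+w)$ a \emph{tube subvariety}.
\end{defi}

A tube subvariety is irreducible and weakly special. The invariant volume on $P(\R)^+w$ induces a probability measure $\mu_W$ on it. Note that $\cA_g$ is itself a tube subvariety.

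Let $\Delta\subset H(\Q)\cap H(\R)^+$ be an arithmetic subgroup stabilising $\Lambda_0$, and let $s_n=[\Lambda_n,\psi_n,J]\in\Sigma_x$. For $z\in\cD$, let $m_{n,z}$ be the average of the Dirac masses at $[\Lambda,\psi_n,z]$ over the finitely many lattices $\Lambda\in\Delta\cdot\Lambda_n$.

\begin{prop}\label{equi}
Assume one of the following.
\begin{enumerate}
\item[(i)] $B$ is cuspidal.
\item[(ii)] $B$ is isogenous to the product of a non-CM and a CM elliptic curve, and the least covolume of $\Lambda_n\cap V_1$, over the $H$-stable subspaces $0\neq V_1\subsetneq V$, tends to infinity.
\end{enumerate}
After passing to a subsequence, there are distinct tube subvarieties $W_1,\dots,W_r$ of the same dimension such that every $m_{n,J}$ is supported on $\bigcup W_i$, and $m_{n,J}\to\sum c_i\mu_{W_i}$ with all $c_i>0$.
\end{prop}
\begin{proof}
A symplectic basis of $\Lambda_n$ gives an embedding $r_n:H\to\Sp_{2g}$ over $\Q$ and an equivariant holomorphic map $\iota_n:\cD\to\Hh_g$ with $\pi(\iota_n(z))=[\Lambda_n,\psi_n,z]$. The maps $\iota_n$ do not increase Kobayashi distances, so they are uniformly Lipschitz.

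\emph{Step 1: non-divergence.} The covolumes of $\Lambda_n\cap V_1$, for $H$-stable $V_1$, are bounded away from zero. In case (i) this holds because $V_1$ is a Hodge substructure, so that the covolume is the Pfaffian of $\psi_n$ on $\Lambda_n\cap V_1$, a positive integer. A rational subspace that is stable under the non-compact factors of $H(\R)^+$ is stable under $H$. We may therefore apply the quantitative non-divergence theorem \cite[Theorem 5.2]{KM} to a fixed product of one-parameter unipotent subgroups that is Zariski dense in the product of these factors. It gives $\eta>0$ and $k_n\in H(\R)^+$ such that neither $k_n\Lambda_0$ nor $k_n\Lambda_n$ has a non-zero vector of length less than $\eta$.

By Mahler's criterion, $k_n$ is bounded in $H(\R)^+/\Delta$ and $[k_n\Lambda_n,\psi_n,J]$ is bounded in $\cA_g(\C)$. Replacing $\Lambda_n$ by another member of its $\Delta$-orbit does not change $m_{n,z}$. Using the Lipschitz bound, we may thus choose the lattices, their bases and a subsequence so that $w_n=\iota_n(J)$ converges to some $w\in\Hh_g$. Put $p_n=(J,w_n)$ and $p=(J,w)$.

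\emph{Step 2: the limit group.} Let $H_n\subset H\times\Sp_{2g}$ be the graph of $r_n$, and let $\Theta=\Delta\times\Sp_{2g}(\Z)$. We apply the theorem of Mozes and Shah \cite{MS}, in the form given in \cite[Lemmes 2.1--2.3 and Proposition 2.5]{CU}. Along a subsequence, the homogeneous probability measures on $\Theta\backslash\Theta H_n(\R)^+$ converge to the one on $\Theta\backslash\Theta R(\R)^+$. Here $R$ is a connected $\Q$-group whose radical is unipotent and which contains every $H_n$. We claim that $R$ is semisimple and that $p_n\in R(\R)^+p$ for large $n$.

In case (i), $h_{p_n}$ factors through $H_n\subset R$. So $R$ is stable under a Cartan involution, hence reductive, hence semisimple. The homomorphisms $h_{p_n}:U(1)\to R(\R)$ converge to $h_p$, so they are $R(\R)^+$-conjugate to it for large $n$.

In case (ii) we have $H=\SL_2$. Let $R'$ be the image of $R$ in $\Sp_4$. A subspace of $\Q^4$ stable under $R'$ is stable under each $r_n(H)$, and its covolume is bounded because $w_n\to w$. So $\Q^4$ is an irreducible representation of $R'$. Moreover $R'$ contains a rational transvection $t$. The commutant of $R'$ is a division algebra acting on the line $(t-1)\Q^4$, so the representation is absolutely irreducible. The only proper connected irreducible subgroup of $\Sp_4$, up to conjugacy, is $\SL_2$ acting by its third symmetric power, and it contains no transvection. Thus $R'=\Sp_4$, and $R=\SL_2\times\Sp_4$ by Goursat's lemma. This proves the claim, and we discard finitely many $n$.

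\emph{Step 3: the fibre over $J$.} Write $R=P\rtimes H_1$ with $P=R\cap\Sp_{2g}$. For $z\in\cD$ put $W(z)=\pi(P(\R)^+\iota_1(z))$. This is a tube subvariety: take $H'=r_1(H)$ in case (i), and $H'=\Sp_4$ in case (ii). Let $\Delta_1$ be the stabiliser of $\Lambda_1$ in $\Delta$, and let $m_z$ be the average of the measures $\mu_{W(\delta z)}$ over $\delta\in\Delta_1\backslash\Delta$. It depends continuously on $z$.

Push the homogeneous measures forward by $k\mapsto kp_n$ and $k\mapsto kp$. We obtain
\[
\int_{\Delta\backslash\cD}\mathrm{Dirac}_z\otimes m_{n,z}\,dz\ \longrightarrow\ \int_{\Delta\backslash\cD}\mathrm{Dirac}_z\otimes m_z\,dz
\]
on $(\Delta\backslash\cD)\times\cA_g(\C)$. For $f$ continuous with compact support, the functions $z\mapsto m_{n,z}(f)$ are bounded and equicontinuous. Their weak convergence to $m_z(f)$ therefore implies pointwise convergence, and so $m_{n,J}\to m_J$. Finally, the inclusion $H_n(\R)^+p_n\subset R(\R)^+p_1$ shows that $m_{n,J}$ is supported on the union of the $W(\delta J)$.
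\end{proof}

\section{Main results}\label{results}
We prove two splitting theorems. The first allows an auxiliary coordinate, which will account for CM factors.

\begin{thm}\label{split1}
Suppose that $B_x$ is cuspidal and satisfies the Mumford--Tate conjecture. Let $T/K$ be a quasi-projective variety and let $X\subset\cA_g\times T\times A$ be a geometrically irreducible closed $K$-subvariety. Suppose that $X$ has a generic sequence $(s_n,t_n,a_n)$ with $s_n\in\Sigma_x$, $t_n\in T(K^{\mathrm{ab}})$ and $(a_n)$ small modulo $\Gamma$. Then $X=W\times X'$, with $W\subset\cA_g$ weakly special and $X'\subset T\times A$.
\end{thm}

\begin{thm}\label{split2}
Suppose that condition \textup{(b)} of Theorem \ref{main2} holds, and that $X\subset\cA_g\times A$ satisfies the hypothesis of Conjecture \ref{conj}. Then $X=W\times X'$, with $W\subset\cA_g$ weakly special and $X'\subset A$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
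Apply Theorem \ref{split1} with $T$ a point, or Theorem \ref{split2}. The set $X'\cap\Gamma_\epsilon$ is dense in $X'$ for all $\epsilon>0$. By \cite{Poonen,Zhang2}, $X'$ is a translate of an abelian subvariety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} for products of modular curves]
Suppose that $x$ has $r'$ non-CM coordinates and $r''$ CM coordinates. Taking products of elliptic curves gives a finite Shimura morphism $S\to\cA_{r'}\times\cA_{r''}$, sending $x$ to $(x',x'')$, say. Then $X$ is a component of the preimage of its image in $\cA_{r'}\times\cA_{r''}\times A$, so it suffices to show that this image is weakly special.

The variety $B_{x'}$ is cuspidal and satisfies the Mumford--Tate conjecture (see \cite{Lombardo}). The points of $\Sigma_{x''}$ are defined over $K^{\mathrm{ab}}$. By Theorem \ref{split1}, the image is $W\times X'$ with $W$ weakly special and $X'\subset\cA_{r''}\times A$. The variety $X'$ satisfies the hypothesis of the conjecture for $x''$.

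A CM abelian variety has supersingular reduction above every unramified prime whose Frobenius is complex conjugation in the Galois closure of its CM fields. So Theorem \ref{main2}(b) applies to $X'$.
\end{proof}

The case $S=\cA_2$ is proved in section \ref{surfaces}.

\begin{proof}[Proof of Corollary \ref{cor}]
The Zariski closure of $X\cap(\Sigma_x\times\Gamma_\epsilon)$ is independent of $\epsilon$ once $\epsilon$ is small. Each of its components satisfies the hypothesis of the conjecture, so it is weakly special. Having finite fibres over $S$, it is of the form $W\times\{a\}$.
\end{proof}

\subsection{Proof of Theorem \ref{split1}}
The key point is that no algebraic relation can couple the measure of a tube subvariety with the Haar measure of an abelian variety.

\begin{prop}\label{coupling}
Let $W$ be a tube subvariety and $C$ a complex abelian variety. Let $\nu$ be a positive measure on $W(\C)\times C(\C)$ whose first marginal is at least $c\mu_W$, for some $c>0$, and whose second marginal is at most $\mu_C$. Then the support of $\nu$ is Zariski dense in $W\times C$.
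\end{prop}
\begin{proof}
This is clear if $W$ is a point, so let $\dim W>0$. Suppose that the support is not dense. Then it lies in the zero set of some $F=\sum f_i\otimes\theta_i$ that does not vanish identically on $W\times C$. Here the $f_i$ are Siegel modular forms of one weight, and the $\theta_i$ are sections of an ample line bundle on $C$. We fix a Hermitian metric on this bundle.

Let $P$, $w$, $\lambda$ be as in the definition. After a change of rational symplectic basis, $\lambda(t)=\operatorname{diag}(tI_g,t^{-1}I_g)$. The $f_i$ are then modular forms for a congruence subgroup.

\emph{Step 1: the tube.} Let $\fu$ be the weight $2$ subspace of $\mathfrak p=\operatorname{Lie}P$ for $\lambda$. It is a rational space of symmetric matrices, acting on $\Hh_g$ by translations. The orbit $\cD_P=P(\R)^+w$ is a closed connected complex submanifold of $\Hh_g$. Its dimension is the multiplicity of the weight $2$ of $h_w$ on $\mathfrak p_\C$, which equals $\dim\fu$ because $h_w$ and $\lambda$ are conjugate under the normaliser of $P$. Since $\cD_P$ contains $w+\fu_\R$, analytic continuation and comparison of dimensions give
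\[
\cD_P=(w+\fu_\C)\cap\Hh_g.
\]

As $\mathfrak p$ is semisimple, the derivation that $\lambda$ induces on it is $\operatorname{ad}\xi$ for some $\xi\in\mathfrak p$, and $\xi$ has weight $0$. So $\exp(t\xi)$ acts linearly on symmetric matrices, preserves $\cD_P$, and multiplies $\fu$ by $e^{2t}$. It therefore acts on the affine space $\operatorname{Im}w+\fu_\R$ by dilations about a point $y_*$. It follows that the imaginary parts of the points of $\cD_P$ form a set $y_*+\Omega$, with $\Omega$ a non-empty open cone in $\fu_\R$. The elements of $\Omega$ are positive semi-definite.

\emph{Step 2: a dominant coefficient.} The Fourier expansions of the $f_i$ are supported on positive semi-definite matrices. Restricting them to $\cD_P$ gives
\[
F(w+u,\cdot)=\sum_\eta e^{2\pi i\eta(u)}\,\theta_\eta .
\]
The sum runs over the points $\eta$ of a lattice in the dual of $\fu$ that are non-negative on $\Omega$. The $\theta_\eta$ are sections on $C$, not all zero.

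Choose $y_0\in\Omega$ such that $\eta\mapsto\eta(y_0)$ is injective on the lattice. As $\Omega$ is open, only finitely many $\eta$ in the sum have $\eta(y_0)$ below any given bound. Among the $\eta$ with $\theta_\eta\neq0$ there is thus a unique $\eta_0$ minimising $\eta(y_0)$, and the other values exceed the minimum by at least a positive constant.

Fix a closed ball $\mathcal B\subset\fu_\C$ centred at $0$ with $w+\mathcal B\subset\Hh_g$. The series converges normally on $\mathcal B$. For $Y\geq2$ put $E_Y=w+\mathcal B+iYy_0\subset\cD_P$. Dividing by the exponential attached to $\eta_0$, we find $\kappa>0$ such that
\begin{equation}\label{near}
z\in E_Y\ \text{ and }\ F(z,b)=0\quad\Longrightarrow\quad\|\theta_{\eta_0}(b)\|\ll e^{-\kappa Y}.
\end{equation}

\emph{Step 3: comparison of masses.} On $E_Y$ the eigenvalues of the imaginary part lie between a positive constant and $O(Y)$. For the Siegel metric, $E_Y$ therefore has volume $\gg Y^{-2\dim\fu}$ in $\cD_P$, and it lies within distance $O(\log Y)$ of $w$. The number of elements of a discrete subgroup of $\Sp_{2g}(\R)$ that move $w$ by at most $r$ grows at most exponentially in $r$. So the map from $E_Y$ to the arithmetic quotient has fibres of size $Y^{O(1)}$. Hence $\mu_W(\pi(E_Y))\gg Y^{-\beta}$ for some $\beta>0$.

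On the other hand, some negative power of $\|\theta_{\eta_0}\|$ is integrable on $C(\C)$. The set of $b$ satisfying the inequality in \eqref{near} thus has measure $\ll e^{-\kappa'Y}$, with $\kappa'>0$. The hypotheses on the marginals now give
\[
Y^{-\beta}\ll\nu\big(\pi(E_Y)\times C(\C)\big)\ll e^{-\kappa'Y},
\]
which is false for large $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split1}]
Take $N$ and $\Delta$ from Lemma \ref{image}. Apply Lemma \ref{relative}, conjugating $s_n$ and $t_n$ together with $a_n$, to obtain $C$ and $N_n$. The group $\Delta$ is finitely generated and the indices $[N:N_n]$ are bounded. So a single subgroup $\Delta'$ of finite index in $\Delta$ lies in every $\rho(N_n)$. Apply Proposition \ref{equi} to $\Delta'$. After passing to a subsequence, all $s_n$ lie in one of the $W_i$, which we call $W$.

Let $\nu_n$ be the restriction to $W\times C$ of the image of the Haar measure of $N_n$ under
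\[
\tau\longmapsto(\tau s_n,\ \tau a_n-a_n).
\]
We may assume that $\nu_n$ has a weak limit $\nu$. Its second marginal is at most $\mu_C$. By \eqref{action}, the first marginal of $\nu_n$ is at least $[\Delta:\Delta']^{-1}m_{n,J}|_W$. Away from the other $W_i$, which have $\mu_W$-measure zero, $m_{n,J}|_W$ coincides with $m_{n,J}$. As $C(\C)$ is compact, the first marginal of $\nu$ is therefore at least a positive multiple of $\mu_W$. By Proposition \ref{coupling}, the support of $\nu$ is Zariski dense.

Since $N$ fixes $t_n$, the measure $\nu_n$ is supported on
\[
X_n=\{(s,b)\in W\times C\ :\ (s,t_n,a_n+b)\in X\}.
\]
These varieties belong to one algebraic family, so they have bounded degree. By Lemma \ref{limit}, $X_n=W\times C$ for large $n$. Let $X'$ be the Zariski closure of the corresponding points $(t_n,a_n)$. Then $W\times X'$ lies in $X$ and contains a generic sequence of $X$, so it equals $X$.
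\end{proof}

\subsection{Proof of Theorem \ref{split2}}\label{finite}
Recall that all points of $\Sigma_x$ are defined over the field $L$. We first bound the degree of the points $a_n$.

\begin{prop}\label{gap}
Assume condition \textup{(b)}. If $(a_n)$ is small modulo $\Gamma$ and $[L(a_n):L]\leq D$ for all $n$, then $[K(a_n):K]$ is bounded.
\end{prop}
\begin{proof}
Using an isogeny, we may assume that $A$ is simple. Let $v$ be the place given by (b), of residue characteristic $\ell$, and embed $\Qbar$ in $\overline K_v$ accordingly. As $K$ is large, $B$ has good reduction and $A$ has split semistable reduction over $K_v$.

\emph{Step 1: torsion.} By a theorem of Serre \cite[Th\'eor\`eme 3]{Wintenberger}, there is $c\geq1$ such that every $c$-th power in $\widehat\Z^\times$ is the action of some element of $G_K$ on the torsion of $A\times B$. These elements fix $L$. Hence one integer $m\geq1$ kills all torsion points of $A$ of degree at most $D^2$ over $L$. Replace $a_n$ by $ma_n$. Two distinct conjugates of $a_n$ then never differ by a torsion point. As $A$ is simple, we obtain:
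\begin{itemize}
\item[$(*)$] Theorem \ref{small} applies to any sequence of non-zero differences $b_n$ of two conjugates of $a_n$.
\end{itemize}

Let $O_n=G_L\cdot a_n$, a set of at most $D$ points. Its conjugates under $G_K$ are pairwise equal or disjoint. Let $L_n\subset L$ be the fixed field of the kernel of the action of $G_K$ on the set of these conjugates. It is finite and Galois over $K$, and every conjugate of $a_n$ has degree at most $D$ over it. In Steps 2--4 we show that the ramification index of $v$ in $L_n$ is bounded.

\emph{Step 2: an almost central element of inertia.} Let $\cG=\rho(G_K)$, and let $I\subset\cG$ be the image of the inertia group at $v$. It acts trivially on the prime-to-$\ell$ torsion, so we view it in $\GL(T_\ell B)$. Denote by $\cG(j)$ and $I(j)$ the subgroups acting trivially on $B[\ell^j]$. Let $j_n\geq1$ be least such that $I(j_n)$ acts trivially on $L_n$. Suppose, for a contradiction, that $j_n\to\infty$ along a subsequence. Write $j=j_n$, and choose $\tau\in I(j-1)$ acting non-trivially on $L_n$.

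Let $\mathfrak i$ be the Lie algebra of $I$, and let $\mathfrak r$ be the span of its $\cG$-conjugates, which is again a Lie algebra. For $i\geq2$ put $R_i=\exp(\mathfrak r\cap\ell^i\End T_\ell B)$. This is a group normalised by $\cG$. Choose a basis $\xi_1,\dots,\xi_r$ of $\mathfrak r$ consisting of conjugates of elements of $\mathfrak i\cap\End T_\ell B$. For large $j$, the products $\prod\exp(t_i\xi_i)$ with $t_i\in\ell^j\Z_\ell$ lie in the normal subgroup generated by $I(j)$, so they act trivially on $L_n$. By the inverse function theorem they cover $R_{j+k-1}$, for some $k$ independent of $j$. The commutator of $\tau$ with an element of $\cG(k)$ lies in $R_{j+k-1}$. Thus $\cG(k)$ centralises $\tau$ in $\Gal(L_n/K)$.

\emph{Step 3: a congruence.} Let $F=K_v^{\mathrm{ur}}L_n$ and $Q=\Gal(F/K_v^{\mathrm{ur}})$, a quotient of $I/I(j)$. Let $e$ be the absolute ramification index of $K_v$. Sen's theorem \cite{Sen1} gives a constant $c_0$ such that the upper ramification groups satisfy
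\[
I^{ei+c_0}\subset I(i)\subset I^{ei-c_0}\qquad\text{for all large }i.
\]
Put $u=e(j-1)-c_0$. Then $\tau\in Q^u$, and $|Q^{u-1}|\leq q$ for a constant $q$. The lower index corresponding to $u$ is $\int_0^u[Q:Q^t]\,dt\geq|Q|/q$. Hence there is $\vartheta<1$, independent of $n$, such that
\[
|\tau y-y|\leq\vartheta^D|y|\qquad(y\in F).
\]

Let $a$ be any conjugate of $a_n$. The extension $F(a)/F$ is totally ramified, of degree $d\leq D$. Let $\varpi$ be a uniformiser and $f$ its Eisenstein polynomial. Then $|f^\tau(\varpi)|\leq\vartheta^D|\varpi|^d$, so $f^\tau$ has a root $\varpi'$ with $|\varpi'-\varpi|\leq\vartheta|\varpi|$. Extend $\tau|_F$ to an automorphism $\tilde\tau$ of $\overline K_v$ sending $\varpi$ to $\varpi'$. Expanding in the basis $1,\varpi,\dots,\varpi^{d-1}$ gives
\begin{equation}\label{congruence}
|\tilde\tau y-y|\leq\vartheta|y|\qquad(y\in F(a)).
\end{equation}

Let $\mathcal E/\mathcal O_{K_v}$ be the Raynaud extension of $A$, with split torus $\mathbb G_m^t$. Under the Raynaud uniformisation, $a$ is the image of the product of a point of $(F(a)^\times)^t$ and a point of $\mathcal E(\mathcal O_{F(a)})$. Let $U\subset A(\overline K_v)$ be the image of the group of integral points of $\mathcal E$ that are trivial modulo the ideal $\{|y|\leq\vartheta\}$. Applying \eqref{congruence} to both factors shows that $\tilde\tau a-a\in U$. The set $U$ does not depend on $n$. It lies in a closed polydisc about the origin that is disjoint from the skeleton.

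\emph{Step 4: bounded ramification.} Replace $a_n$ by a conjugate so that $\tau O_n\neq O_n$. Let $G'=\rho^{-1}(\cG(k))$. For $\sigma\in G'$ we have $\tau\sigma O_n=\sigma\tau O_n$. Step 3, applied to $a=\sigma a_n$, therefore yields $a'\in\tau O_n$ with $\sigma(a'-a_n)\in U$. There are at most $D$ choices of $a'$. For one of them, the non-zero point $b_n=a'-a_n$ has a proportion at least $1/(D[G_K:G'])$ of its conjugates in $U$. This contradicts $(*)$. So $j_n$ is bounded, and so is the ramification index of $v$ in $L_n$.

\emph{Step 5: conclusion.} Suppose that $a_n\notin A(K)$ for infinitely many $n$, and choose $b_n$ as in $(*)$. Every conjugate of $b_n$ has degree at most $D^2$ over $L_n$. So it is defined over an extension of $K_v$ of bounded ramification index. If $A$ has bad reduction, the retraction to the skeleton sends all these points into a fixed finite set. The skeleton has positive dimension, so this contradicts $(*)$.

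If $B$ is supersingular, we claim that inertia has finite index in the decomposition group of $v$ in $L/K$. The group $\Gal(L/K)$ acts faithfully on $\prod_p\End(V_pB)$. A power of the Frobenius endomorphism of the reduction is an integer, so the decomposition group acts on the product of the factors with $p\neq\ell$ through a finite group. The representation $\End(V_\ell B)$ is crystalline, and a power of its crystalline Frobenius is the identity. Let $\mathbf D\supset\mathbf I$ be the Zariski closures of the images of the decomposition and inertia groups in it. A faithful representation of $\mathbf D/\mathbf I$ is unramified, and it lies in the tensor category generated by $\End(V_\ell B)$. Frobenius thus has finite order on it, and $\mathbf D/\mathbf I$ is finite. For a Hodge--Tate representation, the image of inertia is open in $\mathbf I(\Q_\ell)$ \cite{Sen2,SerreHT}. The claim follows.

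The local degrees of $L_n$ at $v$ are therefore bounded. So all conjugates of all $b_n$ lie in $A(K')$ for one finite extension $K'/K_v$. This compact set is disjoint from the skeleton, which again contradicts $(*)$.
\end{proof}

Next we use the theorem of Richard and Yafaev \cite{RY2} in the following form: \emph{every component of the Zariski closure of a subset of $\Sigma_x^m\subset\cA_g^m$ is weakly special.} It applies because each point of $\Sigma_x^m$ comes from a $\Q$-homomorphism $M\to\GSp_{2g}^m$, so that $\Sigma_x^m$ lies in one generalised Hecke orbit in their sense.

\begin{prop}\label{bounded}
Let $x\in\cA_g(\Qbar)$ be arbitrary, and let $s_n\in\Sigma_x$ form a generic sequence in an irreducible closed subvariety $Z\subset\cA_g$. Let $Z_n\subset Z$ be closed subvarieties of bounded degree, defined over number fields of bounded degree, with $s_n\in Z_n$. Then $Z_n=Z$ for large $n$.
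\end{prop}
\begin{proof}
Suppose not. We may lift everything to level $3$. Among all subsequences and all admissible choices of $Z_n$, take the $Z_n$ geometrically irreducible and of the least possible dimension $d<\dim Z$. Let $K_n\supset K$ be fields of definition of bounded degree, and put $\Xi_n=G_{K_n}\cdot s_n\subset Z_n$.

Fix $k$. For large $n$, every form of degree $k$ vanishing on $\Xi_n$ vanishes on $Z_n$. Otherwise such a form could be chosen over $K_n$, and intersecting with it would lower $d$. Working one variable at a time, we deduce that a fixed subvariety containing $\Xi_n^m$ for all $n$ contains $Z_n^m$ for large $n$.

After passing to a subsequence, the $Z_n$ are the fibres of an irreducible family $\mathcal Z\to T$ over a generic sequence of $T$. Fix $m>\dim T$. The Zariski closure of $\bigcup\Xi_n^m$ has dimension at most $\dim T+md<m(d+1)$, and its components are weakly special. For large $n$ one of them contains $Z_n^m$, and hence the $m$-th power of the weakly special closure of $Z_n$. That closure therefore has dimension $d$, so $Z_n$ is weakly special.

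Let $G$ be the generic Mumford--Tate group of $Z$. We take monodromy groups to be algebraic, connected, and computed on smooth loci. The family is topologically locally trivial over a dense open subset of $T$. So for large $n$ the monodromy group of $Z_n$ is normal in that of $\mathcal Z$. The latter is the monodromy group of $Z$, since $\mathcal Z\to Z$ is dominant, and it is normal in $G^{\mathrm{der}}$ by \cite{Andre}. A weakly special subvariety is the image of an orbit of its monodromy group \cite{Moonen}. Along a subsequence, we thus obtain a decomposition $G^{\mathrm{ad}}=G'\times G''$, arithmetic quotients $S'$, $S''$ of the corresponding domains, and a finite morphism $f:S'\times S''\to\cA_g$ over $\Qbar$, such that
\[
Z_n=f(S'\times\{s_n''\}),\qquad s_n=f(s_n',s_n'').
\]
At most $\deg f$ fibres $S'\times\{s''\}$ map onto $Z_n$. Hence the points $s_n''$ have bounded degree over $\Q$.

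Lift $(s_n',s_n'')$ to a point $(z_n',z_n'')$ of the domain. Its Hodge structure comes from that of $B$ through an embedding $\phi_n:M\to G$ over $\Q$. The $\phi_n$ fall into finitely many $G(\Qbar)$-conjugacy classes \cite[Theorem 2.4]{RY1}. We may thus assume that $\phi_n=\operatorname{int}(g_n'g_n'')\circ\phi_1$, where $g_n'$ and $g_n''$ lie in the normal subgroups of $G^{\mathrm{der}}$ over $G'$ and $G''$.

Put $\phi=\operatorname{int}(g_n'')\circ\phi_1$. It agrees with $\phi_1$ in $G'\times G^{\mathrm{ab}}$ and with $\phi_n$ in $G''$. A homomorphism from a connected group to $G$ is determined by these projections. So $\phi$ is defined over $\Q$, and it induces the Hodge structure of the point $(z_1',z_n'')$. The representations $\phi$ and $\phi_1$ of $M$ are isomorphic over $\Qbar$, hence over $\Q$. Therefore $f(s_1',s_n'')\in\Sigma_x$.

These points have bounded degree. By the isogeny theorem \cite{MW}, and the finiteness of the number of principal polarisations up to isomorphism, there are only finitely many of them. So there are only finitely many $Z_n$, contrary to the genericity of $(s_n)$.
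\end{proof}

\begin{proof}[Proof of Theorem \ref{split2}]
Condition (b) passes to quotients of $A$. Dividing by the identity component of the stabiliser of $X$ in $A$, we may assume that this stabiliser is finite.

Apply Lemma \ref{relative} with $N=G_L$. This group fixes $s_n$. By Lemma \ref{limit}, applied to the varieties $\{b\in C:(s_n,a_n+b)\in X\}$, we have $\{s_n\}\times(a_n+C)\subset X$ for large $n$. So $C$ stabilises $X$, and $C=0$. This means that $[L(a_n):L]$ is bounded. By Proposition \ref{gap}, so is $[K(a_n):K]$.

Let $W$ be the closure of the image of $X$ in $\cA_g$. It is weakly special by \cite{RY2}. Proposition \ref{bounded}, applied to $Z_n=\{s\in W:(s,a_n)\in X\}$, gives $W\times\{a_n\}\subset X$ for large $n$. Hence $X=W\times X'$, where $X'$ is the Zariski closure of these $a_n$.
\end{proof}

\subsection{Quaternion Shimura curves}\label{quaternion}
Let $\mathsf D$ be a non-split indefinite quaternion algebra over $\Q$, ramified at a prime $p$. An abelian surface with multiplication by $\mathsf D$ has potentially good reduction everywhere. Its reduction above $p$ has $p$-rank zero, because $\mathsf D\otimes\Q_p$ has no non-zero module of dimension at most $2$. It is therefore supersingular. The same then holds for any product of such surfaces, and Theorem \ref{main2}(b) gives the following.

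\begin{cor}
The statement of Conjecture \ref{conj} holds for every power of a Shimura curve attached to $\mathsf D$, with $x$ and $A$ arbitrary.
\end{cor}

\subsection{Abelian surfaces}\label{surfaces}
\begin{proof}[Proof of Theorem \ref{main1} for $\cA_2$]
The Mumford--Tate conjecture is known for abelian surfaces (see \cite{Lombardo}). Suppose that $\End(B)\otimes\Q$ is $\Q$ or a real quadratic field $F$, or that $B$ is isogenous to a product of non-CM elliptic curves. Then the Hodge group is $\Sp_4$, $\Res_{F/\Q}\SL_2$, $\SL_2^2$ or $\SL_2$, and Theorem \ref{main2}(a) applies. If $B$ has complex multiplication, or is simple with quaternionic multiplication, we have seen that it has a supersingular place. Then Theorem \ref{main2}(b) applies.

There remains the case where $B$ is isogenous to $E'\times E''$, with $E''$ a CM curve and $E'$ a non-CM curve. Write $V=V'\oplus V''$ accordingly, so that $H=\SL(V')$. Let $(s_n,a_n)$ be a generic sequence, with $s_n=[\Lambda_n,\psi_n,J]$. Let $E_n''\subset B_{s_n}$ be the elliptic curve with lattice $\Lambda_n\cap V''$. The covolume $d_n$ of this lattice is the degree of the polarisation on $E_n''$.

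Suppose first that $d_n=d$ along a subsequence. Then the $s_n$ lie in the image of the finite Shimura morphism $Y(d)^2\to\cA_2$ that glues two elliptic curves along their $d$-torsion \cite{Kani}. They lift to points whose coordinates are isogenous to $E'$ and $E''$. A subsequence of the lifts of $(s_n,a_n)$ is generic in a subvariety of $Y(d)^2\times A$ mapping onto $X$. This subvariety is weakly special by the case of products of modular curves, and hence so is $X$.

Suppose now that $d_n\to\infty$. By the equidistribution of CM points \cite{Duke,CUHecke}, there is a compact subset of $Y(1)(\C)$ that contains $\sigma E_n''$ for all $\sigma$ in a set $\Omega_n\subset G_K$ of measure at least $1/2$. Apply Lemma \ref{relative} with these sets and with $N$ from Lemma \ref{image}. For the conjugated sequence, every non-zero vector of $\Lambda_n\cap V''$ has length $\gg\sqrt{d_n}$.

The proper non-zero $H$-stable subspaces of $V$ are $V''$, the lines in $V''$, and the $\psi_n$-orthogonals of these. As $\Lambda_n$ is self-dual, a subspace and its orthogonal have the same covolume. So hypothesis (ii) of Proposition \ref{equi} holds. The proof of Theorem \ref{split1} used cuspidality only through that proposition. It therefore gives $X=W\times X'$ with $W$ weakly special, and $X'$ is a translate of an abelian subvariety by \cite{Poonen,Zhang2}.
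\end{proof}

\section{The remaining cases of the conjecture}\label{remaining}
By Theorem \ref{main2}, a counterexample to Conjecture \ref{conj} would require all of the following.
\begin{itemize}
\item $B_x$ has no supersingular place.
\item Some simple factor of $A$ has good reduction at every place where $B_x$ does.
\item $B_x$ is not cuspidal, or it violates the Mumford--Tate conjecture.
\end{itemize}
We cannot rule this out for $g\geq3$. A typical open case is a Hodge generic point of a Picard modular surface in $\cA_3$, with $A$ of CM type. There the leading coefficients of modular forms at a cusp are theta functions on an elliptic curve rather than constants, so the argument for \eqref{near} no longer produces a fixed divisor.

Condition (b) entered the proof of Theorem \ref{split2} only through Proposition \ref{gap}. The whole conjecture would therefore follow if the conclusion of that proposition held for all $A$ and $B$. For points of $\Gamma$ itself, Step 1 of its proof already gives that conclusion with no local hypothesis. The remaining difficulty lies entirely with points of small positive height.

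\end{document}
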